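# Dense Gaussian Sensor Networks: Sum Capacity of the Cooperative Channel and the Limits of Separation

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $N$ sensors that share a total power $P$, overhear one another, and report to a collector node over a Gaussian channel with equal gains. We determine the sum capacity of this cooperative multiple access channel within a universal constant factor, with or without feedback, for all $N\ge3$ and $P\ge 1/N$. In terms of $s=NP$, it is of order
$$\frac{\log(1+s)\,\log(s\log N)}{\log(Ns)}.$$
Repeated amplify-and-forward achieves this rate. The main contribution is the converse, which holds for arbitrary nonlinear relaying with unlimited delay.

We then turn to the reconstruction of a Gaussian random process. Liu and Ulukus showed that separation is order-optimal for $P\ge N^{-1/2+\epsilon}$ and left lower powers open. We find the order of the best separation-based distortion down to $P=1/N$. For the Gauss–Markov process, as $NP\to\infty$, separation is order-optimal if and only if $NP$ is at least a fixed power of $N$. If $\log NP=O(\sqrt{\log N})$, no separation-based scheme drives the distortion to zero, although a joint scheme does.

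## 1 Introduction

A dense network of weak sensors can reach a distant collector by transmitting coherently. To do so, the sensors must first agree on what to send, using the same channel and the same power. In this paper, we determine what this agreement costs, and use the answer to decide when source and channel coding can be separated.

Liu and Ulukus [1] studied the reconstruction of a Gaussian process by such a network. They bounded the sum capacity by that of a single $N$-antenna transmitter, which is of order $\log NP$. They reached this order by amplify-and-forward when $P\ge N^{-1/2+\epsilon}$, and concluded that separation is order-optimal there. For $N^{-1}\ll P\le N^{-1/2}$ their distortion bounds do not meet, and they traced this to the unknown sum capacity. Here we find its order for equal gains. Their upper bound has the right order for $P\ge N^{-1+\epsilon}$, and it fails to have the right order when $NP=N^{o(1)}$.

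Gastpar and Vetterli [2] showed that amplify-and-forward approaches the cut-set bound in certain large relay networks. They also showed that separation can fail badly when the observations are noisy. In our setting the observations are noiseless, and separation fails because of the channel.

Niesen and Diggavi [3] approximated the capacity of the symmetric diamond network within a constant factor by evaluating all cuts. Their relays do not hear each other. Ours do, and a signal can circulate among them indefinitely. The approximations for general networks in [4] have gaps that grow with the number of nodes or with the degree.

Converses stronger than the cut-set bound are known for networks with one or two relays [5–7]. For multiple access channels with feedback or cooperation, they have been obtained from dependence balance [8–10]. We are not aware of an earlier converse that gives the order of the capacity in the regime considered here.

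Our converse shows that sensors which individually hear almost nothing act together as a causal linear amplifier, and cannot cancel their own noise. A determinant identity then limits how many signal dimensions can be amplified. This last step resembles Bode's integral, as used for feedback channels in [11]. Our two entropy bounds are modeled on Ruelle's inequality and the entropy formula for random dynamical systems [12]. We also borrow the use of weak auxiliary observations from stochastic localization [13], the accounting of dependence from [8], and the sequential Cramér–Rao argument from [14].

## 2 System Model

The collector is node $0$ and the sensors are nodes $1,\dots,N$, with $N\ge3$. At time $t=1,\dots,n$, node $j$ receives
$$Y_{j,t}=\sum_{i\ne j}X_{i,t}+Z_{j,t},\tag{1}$$
where the noises are independent standard Gaussian variables. This is the channel of [1] with unit gains.

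Sensor $j$ has a uniform message $W_j$, and the messages are independent. Each input is a function of the node's message and its past observations. The sum capacity $C^N$ is the supremum of the sum rates at which the collector decodes all messages with vanishing error probability as $n\to\infty$.

Our upper bound allows arbitrary individual rates and constrains only the total average power $P$ of the sensors. It also gives every sensor the collector's past observations, which covers feedback of any power. Our lower bound uses equal rates, individual powers $P/N$, and no feedback. The results therefore hold for all of these variants.

Logarithms are natural. We write $a\lesssim b$ if $a\le cb$ for a universal constant $c$, and $x_{<t}$ for $(x_1,\dots,x_{t-1})$. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. We put
$$s=NP,\qquad \Gamma=\frac{\log(1+s)\,\log(s\log N)}{\log(Ns)}.$$

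## 3 An Upper Bound on the Sum Capacity

**Theorem 1.** *For $s\ge1$, we have $C^N\lesssim\Gamma$.*

Let $\kappa=10^{-3}$. Full cooperation gives $C^N\le\frac12\log(1+s)$. This proves the theorem if $N$ is bounded or $s\ge N^{\kappa/4}$, so we assume that neither holds.

### 3.1 A Normal Form

Each sensor can remove the collector's signal and add back its own. Thus every node observes the sum of all sensor inputs in noise. By adding silent sensors, which multiplies $N$ by at most 16, we make $N$ a fourth power.

At each time, the noise vector has the same law as
$$3^{-1/2}\big(N^{-1/2}\xi+Z_j\big)+\widetilde Z_j,\qquad j=0,\dots,N.$$
Here $\xi$ and the $Z_j$ are independent standard Gaussians. The vector $\widetilde Z$ is independent of them and has covariance $\frac23I-\frac1{3N}\mathbf 1\mathbf 1^T\succeq0$.

By Markov's inequality, we may fix the sequence $\widetilde Z$, and any randomness in the code, while at most tripling both the power and the error probability. After rescaling, and multiplying $s$ by a constant, we obtain
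$$V=\frac1N\sum_{j=1}^NX_j+\frac{\xi}{\sqrt N},\qquad Y_j=V+Z_j,\qquad X_{j,t}=f_{j,t}(W_j,Y_{j,<t},Y_{0,<t}).\tag{2}$$
All signals are vectors in $\mathbb R^n$. The powers $s_j=\frac1nE|X_j|^2$ average to at most $s$, where $1\le s\le N^{\kappa/2}$. By Fano's inequality, it suffices to prove $I(W;Y_0)\lesssim n\Gamma$ for every $n$.

### 3.2 The Entropy of a Noisy Observation

Let $\gamma=N^{1-\kappa}$. Introduce an observation $M=V+\gamma^{-1/2}\eta$ that no node receives, with $\eta$ standard Gaussian. Define
$$\begin{aligned}
H_1&=\frac1n\sum_th(M_t\mid M_{<t},Y_{0,<t})-\frac12\log\frac{2\pi e}\gamma,\\
H_2&=\frac1n\sum_th(M_t\mid M_{<t},Y_{0,<t},W)-\frac12\log\frac{2\pi e}\gamma.
\end{aligned}$$
Since $I(W;Y_{0,t}\mid M_{\le t},Y_{0,<t})\le\frac12\log(1+1/\gamma)$, the chain rule gives
$$\frac1nI(W;Y_0)\le H_1-H_2+\frac1{2\gamma}.\tag{3}$$

For a strictly lower triangular $n\times n$ matrix $A$, let
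$$\Lambda_\epsilon(A)=\frac1{2n}\log\det\big((I-A)(I-A)^T+\epsilon I\big).$$
Mirsky's inequality for singular values gives
$$|\Lambda_\epsilon(A)-\Lambda_\epsilon(A')|\le\frac{\|A-A'\|_*}{2n\sqrt\epsilon}.\tag{4}$$

If the sensors were linear, with average response $A$, then $H_1$ and $H_2$ would be governed by $\Lambda_\epsilon(A)$ at two values of $\epsilon$. The next three lemmas extend this to arbitrary codes. They concern two random strictly lower triangular matrices $A^Q$ and $A^O$, constructed in Appendices 8.2 and 8.3, with $E\|A^O\|_F^2\le4ns$. Put
$$\epsilon_1=N^{-\kappa}s\log^6N,\qquad \epsilon_2=N^{-\kappa}/\log N.$$

**Lemma 1.** $H_1\le E\Lambda_{\epsilon_1}(A^Q)+O(1/\log N)$.

**Lemma 2.** $E\|A^Q-A^O\|_*\lesssim nsN^{-1/64}$.

**Lemma 3.** $H_2\ge E\Lambda_{\epsilon_2}(A^O)-O(1/\log N)$.

The proofs are given in Appendices 8.4, 8.5 and 8.7. The implied constants are universal; in particular, they do not depend on $n$.

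To finish the proof of Theorem 1, note that $\Lambda_\epsilon(A)$ is convex in $\log\epsilon$. It is also nonnegative, because $\det(I-A)=1$. Hence
$$\Lambda_{\epsilon_1}(A)-\Lambda_{\epsilon_2}(A)\le\frac{\log(\epsilon_1/\epsilon_2)}{\log(1/\epsilon_1)}\,\Lambda_1(A),\qquad \Lambda_1(A)\le\frac12\log\Big(2+\frac{\|A\|_F^2}n\Big).$$
Combining this with (3), (4), Lemmas 1–3 and Jensen's inequality, we obtain
$$\frac1nI(W;Y_0)\lesssim\frac{\log(s\log^7N)\log(2+4s)}{\log N}+\frac1{\log N}\lesssim\Gamma.$$

## 4 A Lower Bound on the Sum Capacity

The scheme of [1] amplifies the signal once. We amplify it until it rises above the collector's noise, as in multi-hop amplify-and-forward [15], reusing the same sensors at every hop.

**Theorem 2.** *For $s\ge1$, we have $C^N\gtrsim\Gamma$.*

The proof is given in Appendix 8.8. Theorems 1 and 2 together show that $C^N=\Theta(\Gamma)$. For example, at $P=1/N$ the sum capacity is of order $\log\log N/\log N$, while full cooperation would give a positive constant.

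## 5 Comparison of Separation-Based and Joint Schemes

As in [1], let the sensors sample a Gaussian process at equally spaced points of an interval, with one channel use per independent realization. Let $D^N$ be the least achievable mean squared error over the interval.

In a *separation-based scheme*, each sensor compresses its own samples to an index, and the indices are sent as independent messages over the channel (1). Let $D^N_{\rm sep}$ be the least distortion of such schemes.

We consider the class $\mathcal A$ of [1, Section 3]. Its processes satisfy certain Lipschitz conditions, and their $i$-th Karhunen–Loève eigenvalue is of order $i^{-x}$ for some $x>1$. We use two results of [1], with constants depending on the process.

1. The distortion-rate function satisfies $D_p(R)\ge cR^{1-x}$ for large $R$. Consequently $D^N\ge c'(\log s)^{1-x}$ as $s\to\infty$ [1, Theorems 1 and 2].
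2. There is $c>0$ such that, if $R\to\infty$ and $R\le N^c$, a distributed source code with equal rates summing to $R$ attains distortion $O(R^{1-x})$ [1, Theorem 5].

Every separation-based scheme has distortion at least $D_p(C^N)$. Theorems 1 and 2 therefore give the following.

**Theorem 3.** *For a process in $\mathcal A$ and $1\le s\le N^{O(1)}$,*
$$D^N_{\rm sep}=\Theta\big((1+\Gamma)^{1-x}\big).$$
*In particular, $D^N_{\rm sep}\to0$ if and only if $\log s/\sqrt{\log N}\to\infty$. When $s\to\infty$, separation attains the order $(\log s)^{1-x}$ if and only if $\liminf\log s/\log N>0$.*

To see that this loss belongs to separation, we compare with a joint scheme for the Gauss–Markov process, for which $x=2$. Nearby sensors observe nearly equal values, so they can agree without communicating. The channel then computes a linear hash of their data, as in [16].

**Theorem 4.** *For the Gauss–Markov process, if $s\to\infty$ and $s\le N^{O(1)}$, then $D^N=\Theta(1/\log s)$. Hence separation is order-optimal if and only if $\liminf\log s/\log N>0$.*

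The proof is given in Appendix 8.9. At $s=e^{\sqrt{\log N}}$, for instance, the optimal distortion is of order $1/\sqrt{\log N}$, while every separation-based scheme has distortion bounded away from zero.

## 6 Further Remarks

The results extend to gains $h_{ij}=\alpha_i\beta_j$ whose factors are bounded above and below by positive constants. Indeed, rescaling and adding noise places such a network between two equal-gain networks whose powers differ by a constant factor. We do not claim Theorem 1 for arbitrary bounded gain matrices, and we have not determined the leading constant.

Theorem 1 cannot be obtained by evaluating more cuts, as was done in [3]. Let sensor 1 be the only source, with an independent Gaussian input of power $P/2$. Let each other sensor send $\sqrt{P/(4N)}$ times the sum of a common and a private standard Gaussian. A cut with $i$ relays on the collector's side then has value at least
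$$\frac12\log\Big(1+\frac{(i+1)P}2+\frac{(N-1-i)^2P}{4N}\Big)\ge\frac12\log\Big(1+\frac s{16}\Big).$$

## 7 Conclusions

We determined the sum capacity of the equal-gain dense sensor network within a constant factor for every total power $P\ge1/N$. Repeated amplify-and-forward is order-optimal, and neither nonlinear processing nor feedback improves the order. As a consequence, separation meets the cooperative distortion bound in order exactly when $NP$ is at least a fixed power of $N$.

## 8 Appendix

### 8.1 Notation and Gaussian Facts

In Appendices 8.1–8.7 we work with the model (2). The variables $\omega=(W,Z_0,\dots,Z_N,\xi)$ determine all signals in the network. Unless stated otherwise, each auxiliary vector is standard Gaussian and independent of $\omega$ and of the other auxiliary variables. A bar denotes the average over $j=1,\dots,N$. We put
$$k=N^{1/4},\qquad r=N^{-1/8}.$$

We use the following standard facts.

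- **(F1)** Let $Z\sim N(0,\sigma^2I)$ and $I(Z;\mathcal S)<\infty$. There is a function $Z^\sharp$ of $(Z,\mathcal S)$ that has the law of $Z$, is independent of $\mathcal S$, and satisfies $E|Z-Z^\sharp|^2\le2\sigma^2I(Z;\mathcal S)$ [17]. In particular, $E|E[Z\mid\mathcal S]|^2\le2\sigma^2I(Z;\mathcal S)$.
- **(F2)** A real random variable with Fisher information $J$ has entropy at least $\frac12\log(2\pi e/J)$ [18].
- **(F3)** Let $\chi$ be a function of $Z_a+Z_b$, where $Z_a,Z_b$ are independent isotropic Gaussians and $Z_a$ carries a fraction $\rho$ of the variance. The degree-$d$ Hermite component of $E[\chi\mid Z_a]$ has second moment $\rho^d$ times that of the degree-$d$ component of $\chi$.
- **(F4)** For independent $D_1,\dots,D_N$, a uniformly random set $\mathcal J$ of given size satisfies $E\,I(D_{\mathcal J};\mathcal S)\le\frac{|\mathcal J|}NI(D_1,\dots,D_N;\mathcal S)$. For fixed vectors $a_j$, the average over $\mathcal J$ differs from $\bar a$ by at most $\overline{|a_j|^2}/|\mathcal J|$ in mean square.

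Given the messages and all the $Z_j$, the map from $\xi/\sqrt N$ to $V$ is causal and has unit Jacobian. Hence
$$I(W,Z_1,\dots,Z_N;V\mid Z_0)\le\frac n2\log(1+Ns)\lesssim n\log N.\tag{5}$$

**Lemma 4.** *Fix $y\in\mathbb R^n$ and a real function $\chi$. For standard Gaussian $\zeta$, put*
$$\mu=E\chi(y+\zeta/2)^2<\infty,\qquad m=E\chi(y+\zeta/2),\qquad a=2E[\chi(y+\zeta/2)\zeta].$$
*Let $Z\sim N(0,\sigma^2I)$ with $\sigma^2\le1/8$, and let $\tilde\chi$ be the convolution of $\chi$ with $N(0,(\frac14-\sigma^2)I)$. With $\tilde\chi$ and its derivatives evaluated at $y+Z$,*
$$E\nabla\tilde\chi=a,\qquad E|\nabla\tilde\chi-a|^2\lesssim\sigma^2\mu,\qquad E\big(\tilde\chi+\sigma^2\Delta\tilde\chi-Z\cdot\nabla\tilde\chi-m\big)^2\lesssim\sigma^4\mu.$$

*Proof.* The first identity is Gaussian integration by parts. By (F3), the degree-$d$ component of $\tilde\chi(y+Z)$ has second moment at most $(4\sigma^2)^d\mu$. The operator $Z\cdot\nabla-\sigma^2\Delta$ multiplies this component by $d$. The two mean squares are therefore at most $\sigma^{-2}\mu\sum_{d\ge2}d(4\sigma^2)^d$ and $\mu\sum_{d\ge2}(d-1)^2(4\sigma^2)^d$. ∎

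We also need a Cholesky factorization. Let $A$ be strictly lower triangular and $0<\epsilon\le1$. Write $(I-A)(I-A)^T+\epsilon I=\mathsf L\mathsf L^T$ and $\ell_t=\mathsf L_{tt}$. Let $(p_t,q_t)\in\mathbb R^{2n}$ be the $t$-th row of $\mathsf L^{-1}[\,I-A,\ \sqrt\epsilon I\,]$.

These rows are orthonormal. The vectors $p_t,q_t$ vanish beyond coordinate $t$, and $\ell_t,p_t,q_t$ depend only on the first $t$ rows of $A$. The $t$-th coordinate of $p_t$ is $1/\ell_t$. Also,
$$\sum_t\log\ell_t=n\Lambda_\epsilon(A),\qquad \ell_t\ge1,\qquad \sum_t\ell_t^2\le2n+\|A\|_F^2.\tag{6}$$
Let $A_t$ be $A$ with the rows after $t$ set to zero, and let $e_t$ be the $t$-th unit vector. From $(I-A)p_t=\mathsf Le_t-\sqrt\epsilon\,q_t$ we get
$$\theta_t=A_t\theta_t+\sqrt\epsilon\,q_t,\qquad\text{where }\theta_t=\ell_te_t-p_t.\tag{7}$$

### 8.2 Predictors and Their Slopes

Using an auxiliary vector $\zeta_j$, split each sensor's noise as
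$$Z_j'=\tfrac12(Z_j+\zeta_j),\qquad Z_j''=\tfrac12(Z_j-\zeta_j).$$
These two parts are independent. Put
$$T_j=V+Z_j'=\tfrac12(V+Y_j+\zeta_j),$$
so that $Y_j=T_j+Z_j''$. Let $O_j(\tau)$, $0\le\tau\le n$, be the weak observation
$$dO_j=\sqrt r\,X_{j,\lceil\tau\rceil}\,d\tau+d\beta_j,$$
where $\beta_j$ is an independent Brownian motion. We write $E^\circ$ for expectation over $(\zeta_j,\beta_j)$ alone.

A *predictor* $\hat X_j$ is a vector whose coordinates are conditional expectations of those of $X_j$, or averages of such. Its *slope* is the matrix $A_j=2E^\circ[\hat X_j\zeta_j^T]$. Bessel's inequality gives $E\|A_j\|_F^2\le4ns_j$.

A *test matrix* is a random matrix $\Upsilon$ with $\|\Upsilon\|\le1$ that is a function of variables other than $(\zeta_j,\beta_j)$. Since $\zeta_j=Z_j'-Z_j''$ and $E^\circ Z_j'=Z_j/2$,
$$E\langle\Upsilon,A_j\rangle-E[X_j^T\Upsilon Z_j]=2E[(\hat X_j-X_j)^T\Upsilon Z_j']-2E[\hat X_j^T\Upsilon Z_j''].\tag{8}$$
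The term $E[X_j^T\Upsilon Z_j]$ does not depend on the predictor. This will let us compare the slopes of different predictors.

Our first predictor is
$$\hat X^O_{j,t}=\int_{t-1}^tE\big[X_{j,t}\mid W_j,T_{j,<t},Y_{0,<t},O_j[0,\tau]\big]\,d\tau.$$
Its slope $A^O_j$ is strictly lower triangular. We set $A^O=\overline{A_j^O}$.

**Lemma 5.** *Let $\mathcal S\supset\sigma(W_j,V,Y_0,Z_j')$ be a $\sigma$-field such that $\beta_j$ is independent of $(\omega,\zeta_j,\mathcal S)$, and suppose $I(Z_j'';\mathcal S)\le n\delta_j$. For $\hat X_j^O$ and any $\mathcal S$-measurable test matrix, the absolute value of (8) is*
$$\lesssim n\big(\sqrt{\delta_j/r}+\sqrt{s_j\delta_j}+s_j\sqrt r\big).$$

*Proof.* Let $\Pi_t$ be the path of $O_j$ on $[t-1,t]$. Apply the relation between mutual information and estimation error [19], with and without $\mathcal S$, and then Jensen's inequality. This gives
$$\frac r2E\big|E[X_j-\hat X_j^O\mid\mathcal S]\big|^2\le\sum_tI(\Pi_t;\mathcal S\mid W_j,T_{j,<t},Y_{0,<t},\Pi_{<t}).$$

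Let $\pi$ be the law that $O_j$ would have, given $(W_j,T_j,Y_0)$, if $Z_j''$ were redrawn independently. Under $\pi$, the law of $\Pi_t$ given $\Pi_{<t}$ depends only on the conditioning variables in the sum above. The sum is therefore at most $E\,D(P_{O_j|\mathcal S}\|\pi)$. By data processing, this is at most $I(Z_j'';\mathcal S)$. Cauchy–Schwarz now bounds the first term of (8).

For the second term, $I(Z_j'';\mathcal S,O_j)\le n\delta_j+nrs_j/2$. Apply (F1) and Cauchy–Schwarz. ∎

### 8.3 Two Rounding Signals

Write $M=(M^a+M^b)/2$, where $M^a=V+\sqrt{2/\gamma}\,\eta^a$ and $M^b=V+\sqrt{2/\gamma}\,\eta^b$. Let $v_1,\dots,v_n\in\mathbb R^n$ be auxiliary vectors, and put
$$b=\sqrt{s\log^5N/N},\qquad b'=N^{-1/5}.$$

We define integers $Q_t,Q_t'$ recursively. Let
$$\mathcal P_t=\sigma(M^a_{<t},Y_{0,<t},v_{<t},Q_{<t},Q'_{<t}),\qquad \hat X^Q_{j,t}=E[X_{j,t}\mid T_{j,<t},\mathcal P_t],\qquad m_{j,t}=E^\circ\hat X^Q_{j,t}.$$
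Let $A^Q$ be the average slope of these predictors. Let $\Phi_t$ be row $t$ of $A^Q-A^O$, and put $\hat\Phi_t=E[\Phi_t\mid\mathcal P_t]$. Finally, set
$$F_t=\bar X_t-\bar m_t,\qquad F_t'=v_t\cdot(\Phi_t-\hat\Phi_t),$$
and let $Q_t$ and $Q_t'$ be the integers nearest to $F_t/b$ and $F_t'/b'$.

By induction, $Q$ and $Q'$ are functions of $(\omega,\eta^a,v)$. In particular, they do not depend on $\eta^b$, $\zeta_j$ or $\beta_j$. Define
$$n\delta_j=I(W_j,Z_j'';V,Q,Q'\mid Z_1',\dots,Z_N',Z_0,\eta^a,v).$$

**Lemma 6.** *We have*
$$\bar\delta\lesssim\frac{\log N}N,\qquad H(Q,Q')\lesssim\frac n{\log N},\qquad \sum_tE|\Phi_t-\hat\Phi_t|\lesssim nN^{-1/5}.$$

*Proof.* An integer variable with mean absolute value $\mu$ has entropy $\lesssim\min(\sqrt\mu,\log(2+\mu))$. The time averages of $E|Q_t|$ and $E|Q_t'|$ are at most polynomial in $N$. Thus $H(Q,Q')\lesssim n\log N$ to begin with. Together with (5) and (F4), this gives the bound on $\bar\delta$.

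If $x$ is a function of $(D,\mathcal F)$, the inequalities of Pinsker and Cauchy–Schwarz give
$$E\big[(x-E[x\mid\mathcal F])\operatorname{sgn}Q_t\big]\le\sqrt{2Ex^2\,I(D;Q_t\mid\mathcal F)}.\tag{9}$$
Take $x=X_{j,t}$, $D=(W_j,Z_j'')$ and $\mathcal F=\sigma(T_{j,<t},\mathcal P_t)$. Since $Q_t$ does not depend on $\zeta_j$, the left side averages over $j$ to $E[F_t\operatorname{sgn}Q_t]$. This is at least $\frac b2E|Q_t|$. By the chain rule, the mutual informations sum over $t$ to at most $n\delta_j$. Hence
$$\frac1n\sum_tE|Q_t|\lesssim\frac{\sqrt{s\bar\delta}}b\lesssim\frac1{\log^2N},$$
and so $H(Q)\lesssim n/\log N$.

We treat $Q'$ in the same way. Apply Lemma 4 at $y=(V+Y_j)/2$ with perturbation $\zeta_j^*/\sqrt8$, where $\zeta_j^*$ is a new auxiliary vector. Here $\chi$ is the predictor as a function of $T_j$, with $\beta_j$ averaged out and $W_j,Y_j,\mathcal P_t$ held fixed. We obtain an unbiased estimate $\varphi_{j,t}$ of row $t$ of $A_j^Q-A_j^O$, with $\sum_tE|\varphi_{j,t}|^2\lesssim ns_j$. It is a function of $\mathcal P_t$ and of
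$$D_j=\big(W_j,\ Y_j-M^a,\ V+\zeta_j^*/\sqrt2-M^a\big).$$

The last two components of $D_j$ are $Z_j$ and $\zeta_j^*/\sqrt2$, each minus $\sqrt{2/\gamma}\,\eta^a$. Therefore
$$I(D_j;\mathcal P_{n+1})\le\frac{3n}\gamma+I(W_j,Z_j;V,Q,Q'\mid Z_0,\eta^a,v).$$
By (5) and (F4), the average of this bound is $\lesssim n/\gamma$.

Now use (9) for $Q_t'$, with $x=v_t\cdot\varphi_{j,t}$, $D=D_j$ and $\mathcal F=\sigma(\mathcal P_t,v_t)$. We get
$$\frac1n\sum_tE|Q_t'|\lesssim\frac{\sqrt{s/\gamma}}{b'}\lesssim N^{-1/4}.$$
This bounds $H(Q')$. Finally, $v_t$ is independent of $\Phi_t-\hat\Phi_t$, so
$$E|\Phi_t-\hat\Phi_t|\lesssim E|F_t'|\le b'\big(\tfrac12+E|Q_t'|\big).\qquad∎$$

### 8.4 Proof of Lemma 1

Choose a uniformly random set $\mathcal J$ of $\lceil N/\log^2N\rceil$ sensors. Consider the side information
$$\mathcal Z=(\mathcal J,Z_{\mathcal J},M^a-M^b,v,Q,Q').$$
The pair $(M^a-M^b,v)$ is independent of $(\omega,M,\mathcal J)$. Hence (5), (F4) and Lemma 6 give $I(\mathcal Z;M,Y_0)\lesssim n/\log N$. Conditioning every term of $H_1$ on $\mathcal Z$ therefore lowers $H_1$ by $O(1/\log N)$.

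For $j\in\mathcal J$, apply Lemma 4 to $\hat X^Q_{j,t}$ at $y=V+Z_j/2$, with perturbation $M^b-V$. The perturbed point is $M^b+Z_j/2$. The lemma expresses $m_{j,t}$ as an affine function of $V_{<t}$, up to mean square error $O(EX_{j,t}^2/\gamma^2)$. The coefficients are determined by $(M_{<t},Y_{0,<t},\mathcal Z)$.

Average over $\mathcal J$, use (F4), and recall that $|\bar X_t-\bar m_t-bQ_t|\le b/2$. We obtain
$$V=c+A'V+f,\qquad \frac1nE|f|^2\lesssim b^2+\frac s{|\mathcal J|}+\frac s{\gamma^2}+\frac1N\lesssim b^2.$$
Here $A'$ is strictly lower triangular, and both $c_t$ and row $t$ of $A'$ are determined by $(M_{<t},Y_{0,<t},\mathcal Z)$. Moreover, $E\|A'-A^Q\|_F^2\lesssim ns/\gamma$.

Use the Cholesky factorization for $A'$ and $\epsilon_1=\gamma b^2\log N$, and put
$$\iota=\sqrt\gamma\,\mathsf L^{-1}\big((I-A')M-c\big).$$
Then $\iota_t=p_t\cdot\eta+\sqrt{\gamma/\epsilon_1}\,q_t\cdot f$. Bessel's inequality holds for each realization, and gives
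$$E|\iota|^2\le n+\frac\gamma{\epsilon_1}E|f|^2\le n\big(1+O(1/\log N)\big).$$

On the other hand, $\iota_t$ equals $\sqrt\gamma M_t/\ell_t$ plus a function of $(M_{<t},Y_{0,<t},\mathcal Z)$. Comparison with a Gaussian density gives
$$h(M_t\mid M_{<t},Y_{0,<t},\mathcal Z)\le\frac12\log\frac{2\pi}\gamma+E\log\ell_t+\frac12E\iota_t^2.$$
Sum over $t$, apply (6), and use (4) to replace $A'$ by $A^Q$. ∎

### 8.5 Proof of Lemma 2

Let $\Upsilon$ be a strictly lower triangular test matrix whose row $t$ is $\mathcal P_t$-measurable. We first show that
$$E\langle\Upsilon,A^Q-A^O\rangle\lesssim nsN^{-1/16}.\tag{10}$$

Let $\mathcal S_j=\sigma(W_j,V,Z_0,Z_j',\eta^a,v,Q,Q')$. Then $I(Z_j'';\mathcal S_j)\le n\delta_j$. By Lemmas 5 and 6, the expression (8) for $\hat X^O_j$ averages to $O(nsN^{-1/16})$.

For $\hat X^Q_j$, write $Z_j'=(T_j-M^a)+(M^a-V)$. The part $T_j-M^a$ contributes nothing to the first term of (8), by the definition of $\hat X_j^Q$. The part $M^a-V$ contributes $O(n\sqrt{s_j/\gamma})$. The second term of (8) is $O(n\sqrt{s_j\delta_j})$ by (F1). Subtracting the two versions of (8) proves (10).

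We choose $\Upsilon$ by a device familiar from sequential least squares [20]. Put
$$\mathsf R_t=I+\sum_{i\le t}\hat\Phi_i\hat\Phi_i^T,\qquad \lambda_t=\hat\Phi_t^T\mathsf R_{t-1}^{-1}\hat\Phi_t,$$
and let row $t$ of $\Upsilon$ be $\mathsf R_t^{-1}\hat\Phi_t$. Then
$$\Upsilon^T\Upsilon\preceq\sum_t(\mathsf R_{t-1}^{-1}-\mathsf R_t^{-1})\preceq I.$$
For this choice, (10) reads $E\sum_t\lambda_t/(1+\lambda_t)\lesssim nsN^{-1/16}$.

Let $\hat\Phi$ be the matrix with rows $\hat\Phi_t$. We have $E\sum_t\lambda_t\le E\|\hat\Phi\|_F^2\lesssim ns$. Using $\log(1+\lambda)\le\lambda/\sqrt{1+\lambda}$ and Cauchy–Schwarz,
$$E\log\det\mathsf R_n=E\sum_t\log(1+\lambda_t)\lesssim nsN^{-1/32}.$$
Each singular value $\sigma$ of $\hat\Phi$ satisfies $\sigma^2\le(1+\sigma^2)\log(1+\sigma^2)$. Hence
$$\|\hat\Phi\|_*^2\le\big(n+\|\hat\Phi\|_F^2\big)\log\det\mathsf R_n,$$
and $E\|\hat\Phi\|_*\lesssim nsN^{-1/64}$. The remaining matrix has nuclear norm at most $\sum_t|\Phi_t-\hat\Phi_t|$, which is controlled by Lemma 6. ∎

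### 8.6 The Response of a Group of Sensors

Partition the sensors uniformly at random into $G=N/k$ ordered groups of size $k$. Write $\xi=G^{-1/2}\sum_g\xi_g$ with independent standard Gaussian $\xi_g$, and put
$$U_g=k^{-1/2}\sum_{j\in g}X_j+\xi_g,\qquad \mathbf Z_g=k^{-1/2}\sum_{j\in g}Z_j.$$
Then $V=(\sqrt k/N)\sum_gU_g$. Define
$$\mathcal K=\sigma\big(W,\text{partition},V,M,Z_0,\xi_1,(Z_j)_{j\in\text{group }1}\big)$$
and
$$\xi^\sharp=\sqrt{\frac{G-1}{G-2}}\Big(\xi_2-\frac1{G-1}\sum_{g\ge2}\xi_g\Big).$$
The vector $\xi^\sharp$ is standard Gaussian and independent of $(\omega,\mathcal K)$.

Given one $\xi_g$, the remaining noise in $V$ has variance at least $1/(2N)$. For any set $\mathcal J$ of sensors, the chain rule therefore gives
$$I(Z_{\mathcal J};V\mid W,Z_{\mathcal J^c},\xi_g)\le\frac{n|\mathcal J|}N\sum_{j\in\mathcal J}s_j,\tag{11}$$
where $Z_{\mathcal J^c}$ includes $Z_0$.

Apply Lemma 4 to $\hat X_j^O$ at $y=(V+Y_j)/2$, with perturbation $(M-V)/2$. Let $A$ be the average of the resulting slope estimates over group 1. It is strictly lower triangular. Its row $t$ is measurable with respect to
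$$\mathcal F_t=\sigma\big(W,\text{partition},M_{<t},Y_{0,<t},(Y_{j,<t})_{j\in\text{group }1}\big)\subset\mathcal K.$$
By Lemma 4 and (F4),
$$E\|A-A^O\|_F^2\lesssim ns/k.\tag{12}$$

**Lemma 7.** *There is a $\mathcal K$-measurable matrix $\tilde A$ such that*
$$E\big|E[\mathbf Z_2-\tilde A^T\xi^\sharp\mid\mathcal K,U_2]\big|^2\lesssim nsN^{-1/8},\qquad E\|\tilde A-A\|_*\lesssim nsN^{-1/16}.$$

*Proof.* Let $\mathcal H_j$ be generated by $W$, the partition, $M$, $Z_0$, all the $U_g$, the triples $(Z_i,\zeta_i,\beta_i)$ for $i\ne j$, and $(Z_j',O_j)$. For $j$ outside group 1, it contains $\mathcal K$. Put
$$\psi_j=E[Z_j''\mid\mathcal H_j],\qquad \check X_j=E[X_j\mid\mathcal H_j].$$
The field $\mathcal H_j$ observes $X_j$ at signal-to-noise ratio $r+1/k$. The chain rule and (F1) therefore give $E|\psi_j|^2\le nrs_j$.

*Step 1: the posterior of one sensor.* Let $j\in g$, and let $\dot\beta_j$ be the vector of unit increments of $\beta_j$. Put
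$$\Omega_j=(r+1/k)X_j+k^{-1/2}\xi_g+\sqrt r\,\dot\beta_j.$$
This vector is $\mathcal H_j$-measurable. By causality, the joint density of the noises and observations is a product of Gaussian densities. Bayes' rule then gives $\psi_j=\frac12\nabla_T\Psi_j$ and $\check X_j=\nabla_\Omega\Psi_j$, evaluated at $(T_j,\Omega_j)$, where
$$\Psi_j(T,\Omega)=\log\int\exp\Big(-|y-T|^2+\Omega\cdot f_j(y)-\frac{r+1/k}2|f_j(y)|^2\Big)dy.$$
Here $f_j(y)$ is the sensor's output sequence for input $y$, with $W_j$ and $Y_0$ fixed.

Let $\xi_g^\perp=\xi_g-\xi/\sqrt G$, which is independent of $\omega$. Given $\omega$, the pair $(\psi_j,\check X_j)$ is a function of $\zeta_j$ and of $k^{-1/2}\xi_g^\perp+\sqrt r\,\dot\beta_j$. Its conditional law does not depend on the partition. In the second argument, $\xi_g^\perp$ carries a fraction at most $1/(kr)=N^{-1/8}$ of the variance.

Let $\check A_j$ be the slope of $\check X_j$. Put $A_j^H=E[\check A_j\mid\omega]$ and $A^H=\overline{A_j^H}$. By (F3),
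$$E\|\check A_j-A_j^H\|_F^2\lesssim ns_jN^{-1/8}.\tag{13}$$
Define $\tilde A$ as the average of $\check A_j$ over group 1. It is $\mathcal K$-measurable, and (13) and (F4) give
$$E\|\tilde A-A^H\|_F^2\lesssim nsN^{-1/8}.\tag{14}$$

*Step 2: a Hermite expansion.* Gaussian integration by parts and the symmetry of the mixed derivatives of $\Psi_j$ give
$$E[\nabla_\Omega\psi_j\mid\omega]=\tfrac12(A_j^H)^T.$$
This may be read as an identity between Hermite coefficients of $\Psi_j$, whose gradient is square integrable. With $\phi_j=E[\psi_j\mid\omega]$, we can thus write
$$\psi_j=\phi_j+\frac1{2\sqrt k}(A_j^H)^T\xi_g^\perp+\rho_j+\rho_j'.\tag{15}$$

The term $\rho_j$ collects the components of $E[\psi_j\mid\omega,\xi_g^\perp]$ of degree at least two. By (F3), $E|\rho_j|^2\le(kr)^{-2}nrs_j$. The terms $\rho_j'$, $j\in g$, are centered and independent given $\omega$, the partition and $\xi_g^\perp$. They satisfy $E|\rho_j'|^2\le nrs_j$. Therefore
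$$E\Big|k^{-1/2}\sum_{j\in g}(\rho_j+\rho_j')\Big|^2\lesssim ns\Big(\frac1{kr}+r\Big)\lesssim nsN^{-1/8}.$$

*Step 3: the constant terms.* Condition on the partition, and let $i,j$ lie in different groups. Then $\psi_i$ is $\mathcal H_j$-measurable. It is a function of $W$, $V$, $Z_0$, $Z_i$, $\zeta_i$, $\beta_i$ and the noise $\xi_g$ of its own group. By (11) and (F1),
$$E[\psi_i\cdot\psi_j]=E[\psi_i\cdot Z_j'']\le n\sqrt{rs_is_j/N}.$$
Bounding pairs in the same group by Cauchy–Schwarz, we get
$$E|\bar\phi|^2\le E|\bar\psi|^2\lesssim ns\big(r/G+\sqrt{r/N}\big).$$
By (F4),
$$E\Big|k^{-1/2}\sum_{j\in g}\phi_j\Big|^2\lesssim nsr+kE|\bar\phi|^2\lesssim nsN^{-1/8}.$$

*Step 4: the first claim.* We have $Z_j=2Z_j''+\zeta_j$, and $\zeta_j$ is independent of $(\mathcal K,U_2)$. Hence $\mathbf Z_2$ and $2k^{-1/2}\sum_{j\in\text{group }2}\psi_j$ have the same conditional expectation given $(\mathcal K,U_2)$.

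By (15) and Steps 2 and 3, the latter vector equals $\big(k^{-1}\sum_{j\in\text{group }2}A_j^H\big)^T\xi_2^\perp$, up to mean square error $O(nsN^{-1/8})$. Now replace the group average by $A^H$, then $\xi_2^\perp$ by $\xi^\sharp$, and then $A^H$ by $\tilde A$. In each replacement the Gaussian vector is independent of the matrix. By (F4) and (14), the errors are $O(ns/k)$, $O(ns/G)$ and $O(nsN^{-1/8})$. This proves the first claim.

*Step 5: the second claim.* Choose a $\mathcal K$-measurable test matrix $\Upsilon$ with $\langle\Upsilon,\tilde A-A\rangle=\|\tilde A-A\|_*$. By (12)–(14), replacing $\tilde A-A$ by $\overline{\check A_j-A_j^O}$ changes the expectation by $O(nsN^{-1/16})$. The sensors in group 1 contribute $O(n\sqrt s\,k/N)$ to this average.

Condition on the partition, and take $j$ outside group 1. For $\check X_j$, the first term of (8) vanishes, since $\Upsilon$ and $Z_j'$ are $\mathcal H_j$-measurable. The second term is at most $2ns_j\sqrt r$ in absolute value. For $\hat X_j^O$, apply Lemma 5 with $\mathcal S=\sigma(\mathcal K,Z_j')$; by (11) we may take $\delta_j=s_j/N$. Subtracting and averaging proves the claim. ∎

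### 8.7 Proof of Lemma 3

Use the Cholesky factorization for the matrix $A$ of (12), with $\epsilon=\epsilon_2$. Put $\ell=N^\kappa$, and write $\sum'$ for a sum over those $t$ with $\ell_t\le\ell$. Let $J_t$ be the Fisher information of the conditional law of $M_t$ given $\mathcal F_t$.

When $\ell_t\le\ell$, we apply (F2) and $\log y\le y-1$. Otherwise we use $h(M_t\mid\mathcal F_t)\ge\frac12\log(2\pi e/\gamma)$ and $\log\ell_t\le\ell_t^2/\ell$. With (6), this gives
$$H_2\ge E\Lambda_{\epsilon_2}(A)-O(s/\ell)-\frac1{2n\gamma}E\sum\nolimits'(\ell_t^2J_t-\gamma).\tag{16}$$
By (4) and (12), we may replace $A$ by $A^O$ in the first term. It remains to show that the last term costs $O(1/\log N)$.

*Step 1: a shift of the signal.* Let $\vartheta_t=e_t/\ell_t-p_t$, which is $\theta_t$ with its $t$-th coordinate set to zero. Put $w_t=(\vartheta_t,-\theta_t)$. Since the $(p_t,q_t)$ are orthonormal,
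$$\sum\nolimits'w_tw_t^T\preceq c\,\ell^2I\tag{17}$$
for a universal constant $c$.

Given $W$, the joint log-density of $(Y_{j,<t})_{j=0}^N$, $V_{\le t}$ and $M_{\le t}$ is a constant plus
$$-\frac12\sum_{j=0}^N|Y_{j,<t}-V_{<t}|^2-\frac N2|V_{\le t}-\bar X_{\le t}|^2-\frac\gamma2|M_{\le t}-V_{\le t}|^2,$$
where $\bar X$ depends only on $W$ and the $Y_j$. Move $V_{\le t}$ with velocity $\theta_t$ and $M_t$ with velocity $\ell_t$, keeping everything else fixed. These velocities are $\mathcal F_t$-measurable. The derivative of the log-density is
$$\mathsf S_t=\sqrt k\sum_gw_t\cdot(\mathbf Z_g,\xi_g)+\vartheta_t\cdot Z_0-\sqrt\gamma\,p_t\cdot\eta.$$

The log-density is quadratic in the moving variables, so
$$E[\mathsf S_t^2\mid\mathcal F_t]=N|w_t|^2+|\vartheta_t|^2+\gamma|p_t|^2.$$
Also, $E[\mathsf S_t\mid\mathcal F_t,M_t]$ is $\ell_t$ times the conditional score of $M_t$. Let $\mathcal B_t=\sigma(\mathcal F_t,M_t,U_{1,\le t},\dots,U_{G,\le t})$. Then
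$$\ell_t^2J_t\le\gamma+(N+1)|w_t|^2-E\big[\operatorname{Var}(\mathsf S_t\mid\mathcal B_t)\mid\mathcal F_t\big].$$

Given $\mathcal B_t$, only the terms of $\mathsf S_t$ with $g\ge2$ are random. They are conditionally independent, because the joint density factors over the groups. The conditional law of the $g$-th term is determined by $(\mathcal F_t,V_{\le t},U_{g,\le t})$.

Put $\mathcal K_t=\sigma(\mathcal K,U_{2,\le t})$ and $\Xi=(\mathbf Z_2,\xi_2)$. Further conditioning lowers the expected variance, and the groups $g\ge2$ are exchangeable. Using (17), we obtain
$$E\sum\nolimits'(\ell_t^2J_t-\gamma)\le O(nk\ell^2)+(N-k)\mathcal E,\tag{18}$$
where
$$\mathcal E=E\sum\nolimits'\big(|w_t|^2-\operatorname{Var}(w_t\cdot\Xi\mid\mathcal K_t)\big).$$

*Step 2: passing to independent noise.* By (11) and (F1), there is a standard Gaussian $\mathbf Z^\sharp$ that is a function of $(\mathbf Z_2,\mathcal K)$, is independent of $\mathcal K$, and satisfies
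$$E|\mathbf Z_2-\mathbf Z^\sharp|^2\le2nsk^2/N.$$
Thus $\Xi^\sharp=(\mathbf Z^\sharp,\xi^\sharp)$ is standard Gaussian and independent of $\mathcal K$. Moreover, $E|\Xi-\Xi^\sharp|^2\lesssim nsN^{-1/2}$. By (17) and Cauchy–Schwarz,
$$\mathcal E\le O\big(n\ell^2\sqrt s\,N^{-1/4}\big)+E\sum\nolimits'\big(E[w_t\cdot\Xi^\sharp\mid\mathcal K_t]\big)^2.$$

By (7), $w_t=w_t^0-(0,\sqrt{\epsilon_2}\,q_t)$, where $w_t^0=(\vartheta_t,-A_t\vartheta_t)$. The vectors $w_t^0$ also satisfy (17), with a larger constant. Let $\Sigma_t$ be the conditional covariance, given $\mathcal K$, of
$$E[\mathbf Z^\sharp-A_t^T\xi^\sharp\mid\mathcal K_t].$$
Then
$$\mathcal E\le O\big(n\ell^2\sqrt s\,N^{-1/4}\big)+2n\epsilon_2+2E\sum\nolimits'\vartheta_t^T\Sigma_t\vartheta_t.\tag{19}$$

*Step 3: a determinant bound.* The coordinates of $\xi^\sharp$ after time $t$ are independent of $\mathcal K_t$. The conditional expectation defining $\Sigma_t$ therefore equals $E[\mathbf Z^\sharp-A^T\xi^\sharp\mid\mathcal K_t]$, which is a martingale. It follows that
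$$0=\Sigma_0\preceq\Sigma_1\preceq\dots\preceq\Sigma_n,\qquad \Sigma_t\preceq I+A_t^TA_t.$$

Put $\Theta_i=\sum'_{t\ge i}\vartheta_t\vartheta_t^T$. For $t\ge i$, the vector $(\vartheta_t,-A_i\vartheta_t)$ is a coordinate projection of $w_t^0$. Hence (17) gives
$$\Theta_i\preceq O(\ell^2)(I+A_i^TA_i)^{-1}\preceq O(\ell^2)(I+\Sigma_i)^{-1}.$$
Summation by parts and the concavity of $\log\det$ now give
$$\sum\nolimits'\vartheta_t^T\Sigma_t\vartheta_t=\sum_i\operatorname{tr}\big[(\Sigma_i-\Sigma_{i-1})\Theta_i\big]\lesssim\ell^2\log\det(I+\Sigma_n).$$

Finally, write
$$\mathbf Z^\sharp-A^T\xi^\sharp=(\mathbf Z^\sharp-\mathbf Z_2)+(\mathbf Z_2-\tilde A^T\xi^\sharp)+(\tilde A-A)^T\xi^\sharp.$$
By Lemma 7,
$$\Sigma_n\preceq\Sigma'+2(\tilde A-A)^T(\tilde A-A)$$
for some $\Sigma'\succeq0$ with $E\operatorname{tr}\Sigma'\lesssim nsN^{-1/8}$. Since $\log(1+y^2)\le|y|$,
$$E\log\det(I+\Sigma_n)\le E\operatorname{tr}\Sigma'+\sqrt2\,E\|\tilde A-A\|_*\lesssim nsN^{-1/16}.$$

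Substituting into (19) and (18), the last term of (16) costs at most a constant times
$$\frac{k\ell^2}\gamma+N^\kappa\big(\epsilon_2+\ell^2sN^{-1/16}\big)\lesssim\frac1{\log N}.\qquad∎$$

### 8.8 Proof of Theorem 2

We return to the channel (1). Let $a^2=\max(2,\sqrt s)$, and let $m$ be the least integer with $a^{2m}\ge N$. Then $m=\Theta(\log(Ns)/\log(1+s))$. Put $\sigma=m\sqrt s$.

Communication takes place in rounds of $m+1$ slots, and the sensors take turns as the source. In slot 0, the source sends a symbol $S_0$ of variance $\sigma/N$. In each later slot, each of the other $N-1$ sensors takes its previous observation, adds back its own previous input, and sends the result multiplied by $a/(N-1)$.

The sum of the inputs in slot $i$ is $S_i=a(S_{i-1}+\bar Z_{i-1})$, where $\bar Z_{i-1}$ has variance $1/(N-1)$. Thus $S_i$ equals $a^iS_0$ plus independent Gaussian noise of variance at most $2a^{2i}/(N-1)$. In slot $m$, the collector sees $S_0$ at signal-to-noise ratio at least $\sigma/4$.

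Since $a^{2(m-1)}<N$, a relay spends energy at most
$$\frac{a^2(m+2\sigma+6)}{(N-1)^2}\lesssim\frac{ms}{N^2}$$
per round. Averaged over rounds, each sensor spends $\sigma/N^2$ as the source. Adding a constant number of idle slots for each active slot therefore meets the individual constraint $P/N=s/N^2$.

Gaussian codebooks now give equal rates whose sum is $\gtrsim m^{-1}\log(1+\sigma/4)$. Since $\sigma\ge1$ and $\sigma\gtrsim s^{1/4}\log N$, this is $\gtrsim\Gamma$. ∎

### 8.9 Proof of Theorem 4

The lower bound is quoted in Section 5. For $s>N$, the upper bound follows from Theorem 3, so assume $s\le N$. Constants in this proof may depend on the process $S(u)$.

Let $K=\lfloor c\log s\rfloor$ for a small constant $c$. Form $K$ evenly spaced clusters, each consisting of $\nu=\lfloor Ns^{-1/8}\rfloor$ consecutive sensors. Let $u_i$ be the first position in cluster $i$. Each sensor at position $u$ computes $\lfloor\sqrt K\,S(u)\rfloor$.

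The expected oscillation of $S$ over a cluster is $O(s^{-1/16})$. A cluster can disagree only if this oscillation exceeds $s^{-1/32}$, or if $S(u_i)$ is within $s^{-1/32}$ of a quantization boundary. Hence, except with probability $O(K^{3/2}s^{-1/32})$, all sensors in each cluster $i$ compute the same integer $q_i$.

Each increment $S(u_{i+1})-S(u_i)$ is an independent Gaussian of variance $O(1/K)$ plus $O(1/K)\,S(u_i)$. For a suitable $c_1$, the vector $q$ therefore lies in
$$\mathcal T=\Big\{q\in\mathbb Z^K:\ |q_1|\le K,\ \sum_i|q_{i+1}-q_i|\le c_1K\Big\}$$
except with probability $e^{-\Omega(K)}$. This set has $e^{O(K)}$ elements. Choose $c$ so that $|\mathcal T|\le s^{1/16}$.

Take a prime $p\in[s^{1/8},2s^{1/8}]$ and independent uniform multipliers $h_i$ modulo $p$. Each sensor in cluster $i$ multiplies its integer by $h_i$, reduces the result modulo $p$, and sends it with scale factor $p^{-1}\sqrt{P/N}$. This meets the power constraint.

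When the clusters agree, the collector receives a noisy integer multiple of $\nu p^{-1}\sqrt{P/N}\ge s^{1/4}/4$. It thus recovers $\sum_ih_iq_i\bmod p$ with overwhelming probability. Distinct elements of $\mathcal T$ remain distinct modulo $p$. The recovered value therefore identifies $q$ within $\mathcal T$, except with probability at most $|\mathcal T|/p\le s^{-1/16}$.

The collector always selects an element of $\mathcal T$ and outputs the corresponding piecewise constant function. Correct decoding contributes distortion $O(1/K)$. Failure has probability $e^{-\Omega(K)}$ and the output is bounded by $O(\sqrt K)$, so failure contributes $o(1/K)$. Some fixed choice of multipliers does at least as well as the average, and hence $D^N=O(1/\log s)$. The statement about separation follows from Theorem 3. ∎
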